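\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Prop}[Lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}
\newtheorem{eg}[Lemma]{Example}

\title[Zero-separating invariants and partitions]
{Zero-separating invariants and partitions of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group, $\kk$ an algebraically closed field of
characteristic $p$, and $P$ a Sylow $p$-subgroup of $G$. The numbers $\delta(G)$
and $\sigma(G)$ are the degrees needed for invariants to separate nonzero fixed
vectors, respectively all nonzero vectors, from zero. We give short,
self-contained proofs of the theorems of Elmer and Kohls on these numbers:
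$\delta(G)=|P|$, and their upper and lower bounds for $\sigma(G)$. The upper bounds
come from a single identity between transfers, which gives more: $\sigma(G)=|G|$
if $P$ is normal and $G/P$ is cyclic, and otherwise $\sigma(G)\le |G|/l$, where $l$
is the least prime dividing $|G|$. This proves a conjecture of Elmer and Kohls.
\end{abstract}

\maketitle

\section{Introduction}\label{SecIntro}

Throughout, $\kk$ is an algebraically closed field of characteristic $p\ge0$, $G$ is
a finite group, and $P$ is a Sylow $p$-subgroup of $G$, understood to be trivial
when $|G|$ is invertible in $\kk$. If $G$ is nontrivial, $l$ is the least prime
dividing $|G|$. A $G$-module is a finite dimensional representation $V$ of $G$
over $\kk$. The group acts on the ring $\kk[V]$ of polynomial functions by
$(g\cdot f)(v)=f(g^{-1}v)$, with ring of invariants $\kk[V]^G$. As in \cite{EK2}, for
a nonzero $v\in V$ we put
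\[
\epsilon(G,v):=\min\{d>0\mid f(v)\ne0\text{ for some homogeneous }
f\in\kk[V]^G\text{ of degree }d\}.
\]
This is at most $|G|$ (see Lemma~\ref{LemProduct}). With $V$ ranging over all
$G$-modules, define
\[
\delta(G):=\max_{V,\ 0\ne v\in V^G}\epsilon(G,v),\qquad
\sigma(G):=\max_{V,\ 0\ne v\in V}\epsilon(G,v).
\]

The first number measures how far $G$ is from being linearly reductive. Elmer and
Kohls determined it, and we reprove their result in Section~\ref{SecDelta}.

\begin{Theorem}[{Elmer and Kohls \cite[Theorem 1.1]{EK}}]\label{ThmDelta}
We have $\delta(G)=|P|$.
\end{Theorem}

The second number is the degree needed to cut out the origin by invariants. When
$|G|$ is invertible in $\kk$, Cziszter and Domokos
\cite[Corollary 5.3 and Theorem 7.1]{CD} showed that $\sigma(G)=|G|$ for cyclic
$G$, and that $\sigma(G)\le|G|/l$ for all other $G$. For the modular case the
following was known.

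\begin{Theorem}[{Elmer and Kohls \cite[Theorem 1.3]{EK}}]\label{ThmSigma}
Let $p$ divide $|G|$.
\begin{enumerate}
\item[(a)] If $\sigma(G)=|G|$, then $N_G(P)/P$ is cyclic, and it is nontrivial
provided that $P$ is abelian and $P\ne G$.
\item[(b)] If $N_G(P)/P$ is cyclic, then $\sigma(G)\ge|N_G(P)|$. Hence
$\sigma(G)=|G|$ if $P$ is normal with cyclic quotient.
\item[(c)] If $G$ is $p$-nilpotent with $P$ not normal, then $\sigma(G)\le|G|/l$.
\end{enumerate}
\end{Theorem}

They conjectured that $\sigma(G)=|G|$ forces $P$ to be normal
\cite[Conjecture 4.9]{EK}. Call $G$ \emph{cyclic modulo $p$} if $P$ is normal and
$G/P$ is cyclic. In Sections~\ref{SecRelative} and~\ref{SecSigma} we obtain (a) and
(c) together, by proving a stronger statement.

\begin{Theorem}\label{ThmDichotomy}
If $G$ is cyclic modulo $p$, then $\sigma(G)=|G|$. Otherwise $\sigma(G)\le|G|/l$.
\end{Theorem}

This contains the conjecture, of which we know no earlier proof, and also the
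result of Cziszter and Domokos just quoted. Beyond elementary group theory, the
only theorem we use without proof is Burnside's normal complement theorem, which
is also used in \cite{EK}.

The main simplification is in the upper bounds for $\sigma(G)$. The proof in
\cite{EK} rests on the theorem of Cziszter and Domokos, on a series of reductions
for $p$-nilpotent groups, and on a computation for the groups $Z_q\rtimes Z_d$,
where $Z_n$ is cyclic of order $n$. That computation decomposes the regular
representation and builds invariant monomials from zero-sum sequences. We replace
these steps by one observation. If a group is partitioned into $q+1$ nontrivial
subgroups, then $q$ times any polynomial is a signed sum of invariants of
nontrivial subgroups, \emph{of the same degree}. If $q\ne0$ in $\kk$, one of these
is nonzero wherever the polynomial is, and this saves a factor $l$ in the degree.

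The identity behind this observation is a classical norm relation; see Kani and
Rosen \cite{KR}, or \cite[Section 2.1]{BFHP}. What appears to be new is its use for
$\sigma(G)$. The plan of finding a subquotient $Z_q\times Z_q$ or $Z_q\rtimes Z_d$
is that of \cite[Theorem 7.1]{CD}, and Lemma~\ref{LemProduct} is a pointwise form
of \cite[Lemma 5.5]{CD}. The orbit count in Lemma~\ref{LemLower} is due to Kohls and
Kraft \cite[Propositions 8--10]{KK} and is also used in \cite{EK,EK2}. Here it is
applied once, to an eigenvector in $\kk G$, and gives both the lower bound in
Theorem~\ref{ThmDelta} and Theorem~\ref{ThmSigma}(b). The induced modules and the
Schur--Zassenhaus theorem used for (b) in \cite{EK} are then not needed. Nor is
the reduction of arbitrary modules to the regular one, since our upper bounds
are proved directly in every module.

\section{The $\delta$-number}\label{SecDelta}

We bound $\delta(G)$ from above by evaluating one elementary symmetric function,
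and from below by counting monomials.

\begin{Prop}\label{PropUpper}
If $V$ is a $G$-module and $0\ne v\in V^G$, then $\epsilon(G,v)\le|P|$.
\end{Prop}

\begin{proof}
Choose a linear form $x$ with $x(v)=1$. The coefficient $f$ of $t^{|P|}$ in
$\prod_{g\in G}(1+t\,(g\cdot x))$ is a homogeneous invariant of degree $|P|$. At $v$
the product becomes $(1+t)^{|G|}=(1+t^{|P|})^{[G:P]}$, so $f(v)=[G:P]\ne0$ in $\kk$.
\end{proof}

\begin{Lemma}\label{LemLower}
Let $H$ be a subgroup of $G$ with Sylow $p$-subgroup $S$, and let
$\chi\colon H\to\kk^\times$ be a character of order $e$. Then the vector
$v:=\sum_{h\in H}\chi(h)^{-1}h$ of the regular module $\kk G$ satisfies
$\epsilon(G,v)\ge e|S|$.
\end{Lemma}

\begin{proof}
Let $f$ be a homogeneous invariant of degree $d>0$ with $f(v)\ne0$. For $h\in H$ we
have $hv=\chi(h)v$, so $f(v)=f(hv)=\chi(h)^df(v)$. Thus $e$ divides $d$.

Since $\kk^\times$ has no element of order $p$, the number $e$ is prime to $|S|$ and
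$S$ fixes $v$. Write $f$ in the coordinates dual to the basis $G$ of $\kk G$; they are
permuted freely by $S$. Monomials in the same $S$-orbit have the same coefficient
in $f$ and the same value at $v$. An orbit of length greater than one has length
divisible by $p$, and so contributes $0$ to $f(v)$. Hence some monomial of $f$ is
fixed by $S$. Its exponents are constant on the $S$-orbits of variables, each of
size $|S|$, so $|S|$ divides $d$. Therefore $e|S|$ divides $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmDelta}]
Proposition~\ref{PropUpper} gives $\delta(G)\le|P|$. Lemma~\ref{LemLower} with $H=G$
and $\chi=1$ gives a nonzero fixed vector $v$ with $\epsilon(G,v)\ge|P|$.
\end{proof}

\section{Relative bounds for the $\sigma$-number}\label{SecRelative}

In this section we pass from invariants of subgroups to invariants of $G$.

\begin{Lemma}\label{LemProduct}
Let $V$ be a $G$-module, $K$ a subgroup of $G$, and $f\in\kk[V]^K$ homogeneous of
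degree $d>0$ with $f(v)\ne0$. Then $\epsilon(G,v)\le[G:K]\,d$. In particular,
$\epsilon(G,v)\le|G|$ for every nonzero $v\in V$.
\end{Lemma}

\begin{proof}
The coefficient of $t^i$ in $\prod_{gK\in G/K}(1+t\,(g\cdot f))$ is a homogeneous
$G$-invariant of degree $id$. At $v$ the product becomes a nonzero polynomial in $t$
with the nonconstant factor $1+tf(v)$. So the coefficient of some $t^i$ with
$1\le i\le[G:K]$ does not vanish at $v$. For the last claim, let $K$ be trivial and
$f$ a linear form.
\end{proof}

A \emph{partition} of a group is a family of nontrivial subgroups, called its
\emph{parts}, such that each nonidentity element lies in exactly one of them.

\begin{Prop}\label{PropPartition}
Let $N\unlhd H\le G$. Suppose that $H/N$ has a partition into $q+1$ parts, each of
order at least $m$, where the integer $q$ is nonzero in $\kk$. Then
$\sigma(G)\le|G|/m$. In particular, $\sigma(G)\le|G|/l$.
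\end{Prop}

\begin{proof}
Let $v$ be a nonzero vector in a $G$-module $V$. By Lemma~\ref{LemProduct} applied to
the group $N$, there is a homogeneous $f\in\kk[V]^N$ of degree $d$, $0<d\le|N|$, with
$f(v)\ne0$. For $N\le K\le H$ the transfer $\Tr_N^K(f):=\sum_{gN\in K/N}g\cdot f$ is a
homogeneous $K$-invariant of degree $d$, possibly zero. Let $H_0/N,\dots,H_q/N$ be the
parts. The identity of $H/N$ lies in all $q+1$ of them and every other element in
exactly one, so
\[
q\,f=\sum_{i=0}^{q}\Tr_N^{H_i}(f)-\Tr_N^{H}(f).
\]
The left side does not vanish at $v$. Hence $\Tr_N^K(f)(v)\ne0$ for some
$K\in\{H_0,\dots,H_q,H\}$, and Lemma~\ref{LemProduct} gives
\[
\epsilon(G,v)\le[G:K]\,|N|=\frac{|G|}{[K:N]}\le\frac{|G|}{m}.
\]
The order of each part is a divisor of $|G|$ greater than $1$, so we may always
take $m=l$.
\end{proof}

\section{The $\sigma$-number of a finite group}\label{SecSigma}

It remains to find a partition. Burnside's theorem \cite[Theorem 7.50]{Rotman}
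states that a Sylow subgroup $Q$ of $G$ which is central in $N_G(Q)$ has a normal
complement, so that there is an epimorphism $G\to Q$.

\begin{Lemma}\label{LemGroup}
If $G$ is not cyclic modulo $p$, then there are a prime $q\ne p$ and subgroups
$N\unlhd H\le G$ such that $H/N$ has a partition into $q+1$ parts.
\end{Lemma}

\begin{proof}
Suppose that, for every prime $q\ne p$ dividing $|G|$, a Sylow $q$-subgroup $Q_q$ is
cyclic and central in its normalizer. Burnside's theorem gives a homomorphism
from $G$ to the cyclic group $\prod_qQ_q$ which is onto each factor, hence onto,
as the factors have coprime orders. Its kernel has order $|P|$, so $G$ is cyclic
modulo $p$, contrary to assumption. Thus for some prime $q\ne p$ a Sylow
$q$-subgroup $Q$ is as in one of the following cases.

\emph{Case 1: $Q$ is not cyclic.} Then the Frattini quotient of $Q$ is elementary
abelian and not cyclic, so $Q$ has a quotient isomorphic to $\FF_q^2$. This is
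partitioned by its $q+1$ lines.

\emph{Case 2: $Q$ is cyclic, and some $g\in N_G(Q)$ does not centralize $Q$.} The
automorphism of $Q$ induced by $g$ has order prime to $q$, because $Q\le C_G(Q)$. Let
$A$ be the subgroup of order $q$ in $Q$. The automorphisms of $Q$ that are trivial on
$A$ are the power maps with exponent $\equiv1\pmod q$, and these form a $q$-group.
So $g$ acts nontrivially on $A$, and therefore $A\cap\langle g\rangle=1$. Put
$H:=A\langle g\rangle$ and $N:=C_{\langle g\rangle}(A)$. Then $N$ is central in $H$, and
$H/N\cong\FF_q\rtimes D$ for a nontrivial subgroup $D\le\FF_q^\times$. This is the group
of maps $z\mapsto az+b$ of $\FF_q$ with $a\in D$ and $b\in\FF_q$. Such a map, if it is not
the identity, either is a translation without fixed points or has exactly one
fixed point. So the translation subgroup and the $q$ point stabilizers form a
partition.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmSigma} and~\ref{ThmDichotomy}]
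If $N_G(P)/P$ is cyclic then, its order being invertible in $\kk$, the group
$H:=N_G(P)$ has a character of order $[H:P]$. Lemma~\ref{LemLower} gives
$\sigma(G)\ge|N_G(P)|$. As $\sigma(G)\le|G|$ by Lemma~\ref{LemProduct}, this proves
Theorem~\ref{ThmSigma}(b) and the first half of Theorem~\ref{ThmDichotomy}. The
second half is Lemma~\ref{LemGroup} followed by Proposition~\ref{PropPartition}.

Part (c) of Theorem~\ref{ThmSigma} is a special case of that second half. For (a),
if $\sigma(G)=|G|$ then $G$ must be cyclic modulo $p$. So $N_G(P)/P=G/P$ is cyclic, and
it is nontrivial whenever $P\ne G$.
\end{proof}

\begin{rem}
Part (a) and the conjecture also have a direct proof that needs neither
partitions nor Burnside's theorem. Suppose $\epsilon(G,v)=n:=|G|$. For any linear
form $x$, the elementary symmetric functions of degrees $1,\dots,n-1$ in the forms
$g\cdot x$ vanish at $v$. Since $x(v)$ is one of the roots, we get
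\[
\prod_{g\in G}\bigl(t-x(gv)\bigr)=t^n-x(v)^n.
\]
So every linear form vanishing at $v$ vanishes at all $gv$, and hence $gv=\chi(g)v$
for a character $\chi$ of $G$. Choosing $x(v)=1$ yields
$\prod_g(t-\chi(g))=t^n-1$. The root $1$ has multiplicity $|\ker\chi|$ on the left and
$|P|$ on the right. Thus $P=\ker\chi$ is normal, and $G/P\cong\chi(G)$ is cyclic.
\end{rem}

Proposition~\ref{PropPartition} often gives the exact value of $\sigma(G)$, as two
examples from \cite{EK} show.

\begin{eg}
Let $q\ne p$ be a prime and $G=\FF_q\rtimes D$ with $1\ne D\le\FF_q^\times$. The parts
found in Lemma~\ref{LemGroup} have order at least $|D|$, so $\sigma(G)\le q$.
Lemma~\ref{LemLower}, for a faithful character of the translation subgroup, gives
$\sigma(G)\ge q$. This recovers \cite[Proposition 6.2]{CD} and
\cite[Proposition 4.5]{EK}. When $|D|$ is prime, the bound $|G|/l$ is attained.
\end{eg}

\begin{eg}
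Let $p\ne2$ and $G=A_4$. The Klein four group and the four subgroups of order $3$
form a partition with $q=4$ and $m=3$, so $\sigma(G)\le4$. Let $G$ act on $\kk^3$ by
cyclic permutations and even sign changes. The homogeneous invariants of degrees
$1$, $2$ and $3$ are the scalar multiples of $x_1^2+x_2^2+x_3^2$ and of $x_1x_2x_3$, and
these vanish at $(1,\sqrt{-1},0)$. Hence $\sigma(A_4)=4$. For $p=3$ this was obtained
in \cite{EK} with the help of a computer.
\end{eg}

\end{document}
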